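# Estimable dependence measures and the price of invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many dependence measures vanish exactly under independence and equal $1$ exactly if $Y$ is a function of $X$. We study the statistical limits of all copula-based measures of this type at once, assuming neither a formula nor continuity. We characterize the measures that can be estimated consistently, and we show that such a measure is self-equitable in a vector argument as soon as it is invariant under rotations of that argument. Hence no estimable measure of functional dependence is invariant under rotations, or under bijections, of the response. Invariance in a $d$-dimensional predictor is possible, but it forces the curse of dimensionality. Over $\beta$-Hölder classes, no self-equitable measure can be estimated faster than $n^{-\min\{1/2,\,4\beta/(4\beta+d)\}}$, and Chatterjee's measure attains this bound for a uniform design with known margins. Without invariance the obstruction disappears: an arbitrarily small modification of Chatterjee's measure, or of the rearranged Spearman's $\rho$, can be estimated at the rate $n^{-1/2}$ for every $\beta>0$ and every $d$. Finally, without smoothness, no measure of functional dependence has a rate of convergence or shrinking pointwise asymptotic confidence intervals. This answers a question of Bücher and Dette.

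*MSC:* Primary 62H20; secondary 62G20, 62H05.

*Keywords:* measure of dependence; copula; Rényi's axioms; self-equitability; minimax rate.

## 1. Introduction

Let $X$ and $Y$ be random vectors of dimensions $d$ and $q$. A number $\mu(X,Y)$ that describes how strongly $X$ determines $Y$ is commonly required to have the following properties:

- (1.1) $0\le\mu(X,Y)\le1$;
- (1.2) $\mu(X,Y)=0$ exactly if $X$ and $Y$ are independent;
- (1.3) $\mu(X,Y)=1$ exactly if $Y$ is almost surely a measurable function of $X$.

The best known example is the measure $\xi$ of Dette, Siburg and Stoimenov (2013), Chatterjee (2021) and Azadkia and Chatterjee (2021). Strothmann, Dette and Siburg (2024) showed that there are many more. Their rearrangement turns Spearman's $\rho$, Kendall's $\tau$ and other classical coefficients into measures $R_\rho,R_\tau,\dots$ with properties (1.1)–(1.3). These are also *self-equitable* in $X$, that is, they do not change when $X$ is replaced by a sufficient statistic. The authors named rates of convergence and limit distributions as the main open problems.

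Subsequent work has treated these problems for particular measures. Ansari and Wiesel (2026) obtained rates for Lipschitz conditional distributions, and Dette, Kroll and Volgushev (2026) found limit distributions for rearranged estimators when the truth is flat. Azadkia, Chen and Han (2025) and Dette and Han (2026) constructed root-$n$ consistent estimators under regularity assumptions. The same difficulties appear throughout this literature. Rates require smoothness, the bias grows with $d$, and extensions to vector responses depend on a choice of coordinates or of a metric. This raises the following question:

*Which of these difficulties can be removed by choosing a better dependence measure?*

We answer it for measures that are functions of the copula of $(X,Y)$. Call such a measure *estimable* if it has an estimator that is consistent for all distributions with continuous margins. The answer depends on the invariance that is required.

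1. **Invariance in the response is impossible.** No estimable measure with (1.3) is invariant under bijections of $Y$ or, if $q\ge2$, under rotations of $Y$ (Corollary 2.5).
2. **Invariance in the predictor forces the curse of dimensionality.** For $d\ge2$, an estimable measure that is invariant under rotations of $X$ is self-equitable (Theorem 2.4). Every self-equitable measure with (1.2) has minimax risk at least of order $n^{-\min\{1/2,\,4\beta/(4\beta+d)\}}$ over $\beta$-Hölder classes. For a uniform design with known margins, $\xi$ attains this rate (Theorem 3.1).
3. **Properties (1.1)–(1.3) alone do not force it.** There are measures with these properties, uniformly close to $\xi$ or $R_\rho$, for which one rank statistic attains the rate $n^{-1/2}$ over every Hölder class (Theorem 3.3).
4. **Some restriction on the distribution is always needed.** No measure with (1.1) and (1.3) has a rate of convergence, or shrinking asymptotic confidence intervals, valid at each fixed distribution (Theorem 2.7).

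The closest earlier impossibility results concern weak continuity. It is incompatible with (1.2) and (1.3) (Mikusiński, Sherwood and Taylor, 1992), and with invariance under bijections (Móri and Székely, 2019). These results do not decide estimability, since $\xi$ is both discontinuous and estimable. Bücher and Dette (2024) ruled out informative *uniform* confidence intervals for $\xi$ and explicitly left the pointwise case open.

The use of Baire category in consistency problems goes back to Le Cam and Schwartz (1960) and Dembo and Peres (1994). It was recently applied to conditional independence by Boeken et al. (2026) and Sutherland (2026). The exponent $4\beta/(4\beta+d)$ is known for smooth integral functionals (Bickel and Ritov, 1988; Birgé and Massart, 1995; Robins et al., 2009). Those lower bounds use a second-order expansion of the functional, which is not available for an arbitrary measure.

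Section 2 contains the results that need no smoothness, and Section 3 treats rates of convergence. All proofs are given in Appendices A and B.

## 2. Estimable dependence measures with properties (1.1)–(1.3)

Throughout, $(X,Y)$ has continuous univariate margins. We write $(U,V)$ for the vector of its probability integral transforms. The distribution function of $(U,V)$ is the copula $C$ of $(X,Y)$. The set $\mathcal C$ of all $(d+q)$-dimensional copulas is compact under the uniform distance, which metrizes weak convergence on $\mathcal C$. The uniform distribution on the cube is denoted by $\Pi$.

A *dependence measure* is an arbitrary function $\mu:\mathcal C\to[0,1]$, and $\mu(X,Y)$ stands for $\mu(C)$. An *estimator* is an arbitrary sequence of Borel functions $T_n$ of $n$ independent copies of $(X,Y)$.

Two examples will recur. Let $q=1$, put $K(u,v)=\mathbb P(V\le v\mid U=u)$, and let $U'$ be an independent copy of $U$. Then

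$$\nu(C)=3\int_0^1\mathbb E\,|K(U,v)-K(U',v)|^p\,dv \tag{2.1}$$

equals $\xi(C)$ for $p=2$ and $R_\rho(C)$ for $p=1$. For the latter, recall that $R_\rho(C)=12\iint C^\uparrow-3$. Here $C^\uparrow(u,v)=\int_0^uK^*(s,v)\,ds$, and $K^*(\cdot,v)$ is the decreasing rearrangement of $K(U,v)$. It then suffices to note that $\int_0^1 C^\uparrow(u,v)\,du=\frac12\mathbb E\max\{K(U,v),K(U',v)\}$. Both measures satisfy (1.1)–(1.3) for every $d$ (Azadkia and Chatterjee, 2021; Strothmann, Dette and Siburg, 2024).

### 2.1. A characterization

**Definition 2.1.** A dependence measure $\mu$ is *estimable* if some estimator converges in probability to $\mu(X,Y)$ under every distribution with continuous margins. It *admits lower confidence bounds* if, for some $\alpha\in(0,1)$, such an estimator can be chosen with $\mathbb P(T_n\le\mu(X,Y))\ge1-\alpha$ for all $n$ and all these distributions.

**Theorem 2.2.**

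(a) *A dependence measure is estimable if and only if it is a pointwise limit of continuous functions on $\mathcal C$. In this case it has a strongly consistent estimator based on ranks.*

(b) *It admits lower confidence bounds if and only if it is lower semicontinuous.*

Sufficiency follows by standard arguments; for (b) compare Donoho (1988). Necessity is the part we need. Known conditions of this kind in the weak topology assume densities (Dembo and Peres, 1994) or restrict the procedures (Boeken et al., 2026). Functional dependence admits no density, and we allow all estimators. The proof uses the unknown margins instead: a small random distortion of the margins makes every statistical procedure continuous in the copula.

### 2.2. Invariance, self-equitability and the data processing inequality

**Definition 2.3.** In the following conditions, all first arguments are $d$-dimensional and have continuous margins. A dependence measure $\mu$

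- is *rotation invariant in $X$* if $\mu(OX,Y)=\mu(X,Y)$ for $O\in SO(d)$;
- is *bijection invariant in $X$* if $\mu(g(X),Y)=\mu(X,Y)$ for Borel bijections $g$ of $\mathbb R^d$;
- is *self-equitable in $X$* if $\mu(f(X),Y)=\mu(X,Y)$ whenever $X$ and $Y$ are conditionally independent given $f(X)$;
- satisfies the *data processing inequality in $X$* if $\mu(X',Y)\le\mu(X,Y)$ whenever $X'$ and $Y$ are conditionally independent given $X$.

The corresponding properties in $Y$ are defined by exchanging the two arguments.

Bijection invariance is one of the axioms of Rényi (1959), and self-equitability is due to Kinney and Atwal (2014). Each property in the list implies the preceding one. Statistical requirements reverse these implications.

**Theorem 2.4.** *Suppose that $\mu$ is bijection invariant in $X$, or that $d\ge2$ and $\mu$ is rotation invariant in $X$.*

(a) *If $\mu$ is estimable, then it is self-equitable in $X$.*

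(b) *If $\mu$ admits lower confidence bounds, then it satisfies the data processing inequality in $X$.*

*The same statements hold with $(Y,q)$ in place of $(X,d)$.*

**Corollary 2.5.** *An estimable measure with property (1.3) is not bijection invariant in $Y$. If $q\ge2$, it is not rotation invariant in $Y$. Both statements remain true if (1.3) is replaced by the requirement that $\mu=1$ exactly if one of $X,Y$ is a function of the other.*

**Remark 2.6.** Rényi required the value $1$ *if* one variable is a function of the other. By Corollary 2.5, no estimable measure satisfies his axioms with "if and only if" in this place.

The assumptions in the corollary are needed. The measure equal to $0$ under independence, $1$ under functional dependence and $1/2$ otherwise is bijection invariant, but not estimable. The multi-response measure of Ansari and Fuchs (2022) is copula-based and estimable, but depends on the coordinates of $Y$. The measure of Deb, Ghosal and Sen (2020) with a Gaussian kernel is rotation invariant, but depends on the margins.

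### 2.3. Confidence intervals

**Theorem 2.7.** *Let $\mu$ be a dependence measure with property (1.3).*

(a) *For $\alpha<1/2$, there are no data-dependent intervals $I_n$ such that, under every distribution with continuous margins, the length of $I_n$ tends to $0$ in probability and*
$$\liminf_{n\to\infty}\mathbb P(\mu(X,Y)\in I_n)\ge1-\alpha .$$

(b) *For every estimator $T_n$ and every positive sequence $r_n\to0$, there is a fixed distribution with continuous margins under which $T_n-\mu(X,Y)$ is not $O_{\mathbb P}(r_n)$.*

*For $\mu=\xi$ and $\mu=R_\rho$, both statements remain true within the class of distributions on the unit cube with uniform margins and a density between $1/2$ and $3/2$.*

The last statement gives a negative answer to the question of Bücher and Dette (2024), even if functional dependence is excluded from the model. It does not conflict with the central limit theorem of Lin and Han (2022), which is centred at the expectation of the statistic. Part (b) is analogous to the slow-rate theorem of Antos, Devroye and Györfi (1999) for the Bayes error.

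## 3. Rates of convergence

In this section $q=1$. For $\beta>0$, $\ell=\lceil\beta\rceil-1$ and a function $f$ on $[0,1]^d$, let

$$\|f\|_\beta=\max_{|\alpha|\le\ell}\|\partial^\alpha f\|_\infty+\max_{|\alpha|=\ell}\,\sup_{u\ne u'}\frac{|\partial^\alpha f(u)-\partial^\alpha f(u')|}{|u-u'|^{\beta-\ell}} .$$

Let $\mathcal H(\beta,L)$ be the class of copulas for which a version of $K$ satisfies $\|K(\cdot,v)-v\|_\beta\le L$ for all $v$. Let $\mathcal H_0(\beta,L)$ be the subclass in which $U$ is uniform on $[0,1]^d$. We write $\mathbb E_C$ for the expectation under sampling from $C$ itself, so that estimators may use the knowledge of the margins. Put

$$\gamma(\beta)=\min\Big\{\frac12,\frac{4\beta}{4\beta+d}\Big\}.$$

### 3.1. The best rate among all self-equitable measures

**Theorem 3.1.** *Let $d\ge1$ and $\beta,L>0$. Let $\mu$ be any dependence measure that satisfies (1.2) and is self-equitable in $X$.*

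(a) *There is a constant $c>0$ such that, for all $n$,*
$$\inf_{T_n}\ \sup_{C\in\mathcal H_0(\beta,L)}\mathbb E_C|T_n-\mu(C)|\ \ge\ c\,n^{-\gamma(\beta)} .$$

(b) *Assume also that $s\mapsto\mu((1-s)\Pi+sC)$ is continuous on $[0,1]$ for each $C\in\mathcal H_0(\beta,L)$. Then, for every estimator and every $\gamma'>\gamma(\beta)$, there is a fixed $C\in\mathcal H_0(\beta,L)$ under which $T_n-\mu(C)$ is not $O_{\mathbb P}(n^{-\gamma'})$.*

(c) *For $\mu=\xi$, the minimax risk in (a) is $O(n^{-\gamma(\beta)})$.*

Thus no self-equitable measure characterizing independence has a better rate than $\xi$ in this model. Part (a) covers all rearranged dependence measures with (1.2), the maximal correlation, and mutual information transformed to $[0,1]$. Part (c) uses the classical estimator of a quadratic functional (Laurent, 1996) and is included to show that (a) is sharp.

The lower bounds carry over to the larger class $\mathcal H(\beta,L)$ and to unknown margins. Combining them with Theorem 2.4 gives the following.

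**Corollary 3.2.** *Let $d\ge2$ and $\beta<d/4$. No estimable measure that satisfies (1.2) and is rotation invariant in $X$ can be estimated at the rate $n^{-1/2}$ uniformly over $\mathcal H(\beta,L)$.*

For Lipschitz conditional distribution functions this applies as soon as $d\ge5$.

The difficulty in Theorem 3.1 is that we cannot compute how $\mu$ reacts to a perturbation. We therefore use a family of copulas indexed by a signal strength $t$. We show that signal strength $t$ can be presented, through a random sufficient statistic, so that it is indistinguishable from signal strength $(1-\delta)t$, where $\delta$ is of order $n^{-\gamma(\beta)}$. Two fixed signal strengths are joined by $O(1/\delta)$ such steps. If $\mu$ differs at the two ends, one of the steps must change it by an amount of order at least $\delta$.

### 3.2. The parametric rate without invariance

Let $\nu$ be $\xi$ or $R_\rho$. For a distribution $P$ of $(U,V)$ on $(0,1]^{d+1}$, let $\nu_k(P)$ be the expression (2.1) with $U$ replaced by the left-open dyadic cube of side $2^{-k}$ containing it. For a copula, Jensen's inequality and martingale convergence give $0=\nu_0(C)\le\nu_1(C)\le\cdots\uparrow\nu(C)$.

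Fix $\varepsilon\in(0,1/2]$ and put $\lambda_k=(1-\varepsilon k/(k+1))^{-1}\in[1,2]$. Let $\omega:\mathbb R\to\mathbb R$ be a nondecreasing $C^\infty$ function with $\omega(x)=0$ exactly for $x\le0$, and $\omega(x)=x$ for $x\ge\varepsilon$. Define

$$G(C)=\inf_{k\ge0}\lambda_k\big(1-\nu_k(C)\big),\qquad S(C)=\sum_{k\ge1}4^{-kd}\nu_k(C),$$

$$\nu^\varepsilon(C)=1-\omega(G(C))\,\big(1-\varepsilon S(C)\big).$$

The weights $\lambda_k$ put a small charge on dependence that is visible only at a fine resolution. Let $C_n$ be the empirical distribution function of the vectors of ranks divided by $n$, and set

$$\hat G_n=\inf_{k\ge0}\Big\{\lambda_k\big(1-\nu_k(C_n)\big)+\frac{4^{kd}}{\sqrt n}\Big\},\qquad \hat\nu_n^\varepsilon=1-\omega(\hat G_n)\big(1-\varepsilon S(C_n)\big).$$

**Theorem 3.3.** *The measure $\nu^\varepsilon$ satisfies (1.1)–(1.3) and $\sup_{\mathcal C}|\nu^\varepsilon-\nu|\le3\varepsilon$. The rank statistic $\hat\nu^\varepsilon_n$ is strongly consistent for every copula. For all $\beta,L>0$,*
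$$\sup_{C\in\mathcal H(\beta,L)}\mathbb E_C|\hat\nu_n^\varepsilon-\nu^\varepsilon(C)|=O(n^{-1/2}).$$

Neither the measure nor the estimator depends on $\beta$ or $L$. The margins and the copula of $X$ are arbitrary and unknown.

## 4. Conclusions and outlook

Properties (1.1)–(1.3) rule out two-sided inference without assumptions, but they are compatible with the parametric rate under any Hölder smoothness in any dimension. The curse of dimensionality comes from invariance in the predictor. Invariance in the response rules out consistent estimation altogether.

Two limitations should be noted. First, we show that the bound of Theorem 3.1 is attained only for a uniform design with known margins. Larger models, and individual measures such as $R_\rho$, may have slower rates. Second, the constant in our proof of Theorem 3.3 grows quickly with $d/\beta$ and $1/\varepsilon$, so the theorem makes no claim about small samples. It would be interesting to find the best trade-off between this constant and the departure from self-equitability.

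## Appendix A: Proofs of the results in Section 2

The letter $A$ denotes finite constants that may change from line to line, and $\mathrm{TV}(P,Q)=\sup_B|P(B)-Q(B)|$. We use Baire's category theorem and its standard consequence: a pointwise limit of continuous real functions on a nonempty complete metric space has a point of continuity.

Let $F_n$ be the empirical distribution function of the $(U_i,V_i)$. Each normalized rank differs from the corresponding uniform variable by at most $\|F_n-C\|_\infty$. Since $C$ is $1$-Lipschitz in each argument, $\|C_n-C\|_\infty\le(d+q+1)\|F_n-C\|_\infty$. The inequality $\mathbb P(\sqrt n\|F_n-C\|_\infty>x)\le Ae^{-x^2}$ of Kiefer (1961) therefore gives

$$\mathbb P\big(\sqrt n\,\|C_n-C\|_\infty>x\big)\le Ae^{-x^2/A}\qquad\text{uniformly in }C\text{ and }n. \tag{A.1}$$

For independent $Z_1,Z_2,\ldots$, uniform on $[-1,1]$, put

$$\varphi(u)=u+\frac14\sum_{k\ge1}\frac{Z_k}{k!}\,u^k(1-u).$$

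This is an increasing bijection of $[0,1]$ with derivative in $[1/2,3/2]$. Draw one independent copy of $\varphi$ for each of the $d+q$ coordinates, and apply these maps to all observations of a sample of size $n$ from $C$. Let $Q_C^n$ be the law of the result. Given the maps, the transformed observations are an i.i.d. sample with continuous margins and copula $C$.

**Lemma A.1.** *For each $n$, the map $C\mapsto Q^n_C$ is continuous in total variation.*

*Proof.* Let $u_1,\dots,u_n\in(0,1)$ be distinct. Given $(Z_k)_{k>n}$, the vector $(\varphi(u_i))_{i\le n}$ is an affine image of $(Z_1,\dots,Z_n)$ with matrix $\big(u_i^k(1-u_i)/(4\,k!)\big)_{i,k\le n}$. This is a rescaled Vandermonde matrix, hence invertible. The conditional law is thus uniform on a nondegenerate parallelepiped that depends continuously on $(u_i)$. By Scheffé's lemma and dominated convergence, the unconditional law is continuous in total variation as a function of $(u_i)$.

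Consequently, the law $\kappa(z)$ of the distortion of a fixed sample $z$ is continuous in total variation at every $z$ with entries in $(0,1)$ and no ties in any coordinate. If $C^{(j)}\to C$, Skorokhod's theorem provides samples $z^{(j)}\to z$ almost surely, and $z$ almost surely has these two properties. Hence
$$\mathrm{TV}(Q^n_{C^{(j)}},Q^n_C)\le\mathbb E\,\mathrm{TV}(\kappa(z^{(j)}),\kappa(z))\to0 .\qquad\square$$

**Proof of Theorem 2.2.** Let $T_n$ be consistent. By dominated convergence over the random margins, $T_n\to\mu(C)$ also in $Q_C^n$-probability. After truncating $T_n$ to $[0,1]$, the functions $C\mapsto\int T_n\,dQ_C^n$ converge pointwise to $\mu$. They are continuous by Lemma A.1.

Suppose that $T_n$ is also a lower confidence bound, and that $C^{(j)}\to C$ with $\mu(C^{(j)})\le y$. Lemma A.1 gives $Q_C^n(T_n\le y)\ge1-\alpha$ for all $n$. Consistency then yields $\mu(C)\le y$, so $\mu$ is lower semicontinuous.

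For the converse statements, let $\hat C_n$ be a copula nearest to $C_n$. There is no measurability issue, as $C_n$ takes finitely many values. By (A.1), almost surely $\|\hat C_n-C\|_\infty\le n^{-1/3}$ for large $n$.

If $\mu=\lim\mu_k$ with continuous $\mu_k$, choose $k_n\to\infty$ so slowly that the modulus of continuity of $\mu_{k_n}$ at $n^{-1/3}$ tends to $0$. Then $\mu_{k_n}(\hat C_n)\to\mu(C)$ almost surely.

If $\mu$ is lower semicontinuous, take $T_n=\inf\{\mu(D):\|D-\hat C_n\|_\infty\le An^{-1/3}\}$. For large $A$, this ball contains $C$ with probability at least $1-\alpha$ for each $n$, and almost surely for all large $n$. Its diameter tends to $0$, so $T_n\to\mu(C)$. $\square$

For $(U,V)\sim C$, let $\mathcal G(C)$ be the set of copulas of all pairs $(X',V)$ such that $X'$ is $d$-dimensional, has continuous margins, and is conditionally independent of $V$ given $U$. Composition of Markov kernels shows that $D\in\mathcal G(C)$ implies $\mathcal G(D)\subset\mathcal G(C)$.

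The next proof alternates rotations and marginal transformations, a device known from Gaussianization (Chen and Gopinath, 2000).

**Lemma A.2.** *Under the invariance assumption of Theorem 2.4, the set $\{D\in\mathcal G(C):\mu(D)=\mu(C)\}$ is dense in $\mathcal G(C)$.*

*Proof.* Let $\mathcal Z$ be the set of random vectors obtained from $U$ in finitely many steps, each of which produces a vector with continuous margins. In the first case a step is a Borel bijection. In the second case it is a rotation or a coordinatewise increasing homeomorphism. Then $\mu(Z,V)=\mu(C)$ for $Z\in\mathcal Z$. Let $\overline{\mathcal Z}$ be the closure of $\mathcal Z$ under convergence in probability. We claim that

$$h(U)\in\overline{\mathcal Z}\quad\text{for every continuous }h:[0,1]^d\to\mathbb R^d. \tag{A.2}$$

*Bijections.* The map $u\mapsto\lfloor Nh(u)\rfloor/N+u/(2N)$ is injective and bounded on $[0,1]^d$. By the Borel isomorphism theorem it extends to a Borel bijection of $\mathbb R^d$. The image of $U$ has continuous margins and tends to $h(U)$ as $N\to\infty$.

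*Rotations.* Let $\Gamma$ be the set of Borel maps of $\mathbb R^d$ that send $\overline{\mathcal Z}$ into itself. It is closed under composition and pointwise limits. It contains the coordinatewise increasing homeomorphisms, and hence the map $z\mapsto\lfloor Nz\rfloor$.

If $Z'$ is an independent copy of $Z\in\mathcal Z$, then $Z\ne Z'$ almost surely. By Fubini's theorem, for Haar-almost every $O$ all coordinates of $O(Z-Z')$ are almost surely nonzero. For these $O$, the vector $OZ$ has continuous margins. By approximation, $SO(d)\subset\Gamma$. The singular value decomposition now shows that $\Gamma$ contains all matrices with positive determinant, and therefore all singular matrices.

Let $i\ne j$ and let $\psi$ be Lipschitz. For small $\epsilon>0$, the map $z\mapsto z+\epsilon\psi(z_i)e_i$ is a coordinatewise increasing homeomorphism. Conjugate it by the linear map that replaces $z_i$ with $z_j+\epsilon z_i$. The result is $z\mapsto z+\psi(z_j+\epsilon z_i)e_i$. Letting $\epsilon\to0$ shows that $\Gamma$ contains the shear $z\mapsto z+\psi(z_j)e_i$.

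Rounding and a singular matrix give $(J,0,\dots,0)\in\overline{\mathcal Z}$, where $J=\sum_iN^{i-1}\lfloor NU_i\rfloor$ is the index of the grid cell containing $U$. Shears then give $(J,h_2(J),\dots,h_d(J))$ for arbitrary functions $h_i$ on the finite set of indices. If $h_2$ is injective, one more shear replaces the first coordinate by an arbitrary $h_1(J)$. Such vectors approximate $h(U)$ as $N\to\infty$. This proves (A.2).

Now let $D\in\mathcal G(C)$. It is the law of $(H(U,\eta),V)$ for a bounded Borel map $H$ and a uniform variable $\eta$ independent of $(U,V)$. Approximate $H(U,\eta)$ in probability by $\tilde H(U,\eta)$, where $\tilde H$ is continuous and $1$-periodic in its last argument. By the Riemann–Lebesgue lemma, $(U,V,kU_1\bmod1)$ converges in law to $(U,V,\eta)$ as $k\to\infty$.

Applying (A.2) to $h(u)=\tilde H(u,ku_1)$, we obtain $Z^{(j)}\in\mathcal Z$ such that the law of $(Z^{(j)},V)$ tends to $D$. The marginal distribution functions converge uniformly, so the copulas converge to $D$ as well. $\square$

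**Proof of Theorem 2.4.** (a) Let $X$ and $Y$ be conditionally independent given $f(X)$, and let $C$ and $D$ be the copulas of $(X,Y)$ and $(f(X),Y)$. Then $D\in\mathcal G(C)$ and $C\in\mathcal G(D)$, so $\mathcal G(C)=\mathcal G(D)$. By Theorem 2.2, the restriction of $\mu$ to the closure of this set has a point of continuity. By Lemma A.2, the restriction takes both values $\mu(C)$ and $\mu(D)$ in every neighbourhood of that point. Hence $\mu(C)=\mu(D)$.

(b) By Theorem 2.2, $\mu$ is lower semicontinuous. Lemma A.2 then gives $\mu(D)\le\mu(C)$ for all $D\in\mathcal G(C)$.

No step depends on the order of the two arguments. $\square$

**Proof of Corollary 2.5.** Under either invariance, $\mu$ would be self-equitable in $Y$. Let $X$ be uniform on the cube, let $Z=2X_1\bmod1$, and let $B$ be an independent Bernoulli$(1/2)$ variable. Let every coordinate of $Y$ equal $(Z+B)/2$. Then $f(Y)=2Y\bmod1=(Z,\dots,Z)$ is a function of $X$, and $X$ and $Y$ are conditionally independent given $f(Y)$. Thus $\mu(X,Y)=\mu(X,f(Y))=1$, although neither of $X,Y$ is a function of the other. $\square$

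**Proof of Theorem 2.7.** Part (b) follows from (a) by considering the intervals $T_n\pm\sqrt{r_n}$.

For (a), let $\mathcal F$ be the set of copulas under which $V$ is a function of $U$. It is a $G_\delta$ set, because
$$\mathcal F=\bigcap_{k\ge1}\big\{C:\ \mathbb E_C|V-h(U)|<1/k\text{ for some continuous }h\big\}.$$
Its complement is dense, since $(1-s)C+s\Pi\notin\mathcal F$ for $s>0$.

The set $\mathcal F$ is dense as well. Given $(U,V)\sim C$, take a Borel bijection $\iota:\mathbb R^d\to\mathbb R$ and put $Y_0=(\iota(U),\dots,\iota(U))$. Then $V$ and $U$ are conditionally independent given $Y_0$. Apply Lemma A.2 in the second argument to the pair $(U,Y_0)$ and the measure $\mathbf 1_{\mathcal F}$. It shows that $C$ is a limit of elements of $\mathcal F$.

Suppose that intervals as in (a) exist, and let $T_n$ be their upper endpoints. Fatou's lemma gives
$$\liminf_nQ^n_C(T_n<1)\ge1-\alpha\quad(C\notin\mathcal F),\qquad \liminf_nQ^n_C(T_n\ge1)\ge1-\alpha\quad(C\in\mathcal F).$$
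By Lemma A.1, the sets $\mathcal O_N=\bigcup_{n\ge N}\{C:Q_C^n(T_n<1)>1/2\}$ are open. They contain the complement of $\mathcal F$ and are therefore dense. But $\bigcap_N\mathcal O_N$ is disjoint from the dense $G_\delta$ set $\mathcal F$. This contradicts Baire's theorem.

For the last statement, consider the copulas $P_g$ with densities $1+g(u_1)(1-2v)$, where $|g|\le1/2$ and $\int g=0$. These functions $g$ form a compact metrizable space in the weak\* topology. The map $g\mapsto P_g^n(B)$ is continuous for every Borel set $B$. Indeed, along a convergent sequence the product densities are bounded and converge against products of integrable functions, and hence against all integrable functions.

By (2.1),
$$\xi(P_g)=\frac15\int g^2,\qquad R_\rho(P_g)=\int_{-1/2}^{1/2}F_g(x)(1-F_g(x))\,dx,$$
where $F_g$ is the distribution function of $g(U_1)$. Both are maximal exactly on $\mathcal F'=\{g:|g|=1/2\text{ a.e.}\}$.

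The set $\mathcal F'=\bigcap_k\{\int g^2>1/4-1/k\}$ is a $G_\delta$ set, and its complement is dense. It is itself dense: on each interval of a fine partition, replace $g$ by a $\pm1/2$-valued function with the same integral. The preceding argument now applies with $P_g^n$, $\mathcal F'$ and the maximal value in place of $Q_C^n$, $\mathcal F$ and $1$. $\square$

## Appendix B: Proofs of the results in Section 3

A *phase* is a continuous function $\Phi:\mathbb R^d\to\mathbb R$ such that $\Phi(u)-u_1$ is $\mathbb Z^d$-periodic. It is *uniform* if $\Phi(U)\bmod1$ is uniformly distributed when $U$ is uniform on $[0,1]^d$. For $t\in[0,1/2]$, let $P_{t,\Phi}$ be the distribution on $[0,1]^{d+1}$ with density

$$p_{t,\Phi}(u,v)=1+t\cos(2\pi\Phi(u))\,(1-2v)\ \ge\ 1/2 .$$

If $\Phi$ is uniform, this is a copula with uniform design, and
$$K(u,v)-v=t\cos(2\pi\Phi(u))\,v(1-v). \tag{B.1}$$

In this case let $f(U)$ be the vector all of whose coordinates equal $\Phi(U)\bmod1$. Then $U$ and $V$ are conditionally independent given $f(U)$, and the law of $(f(U),V)$ does not depend on $\Phi$. For a self-equitable $\mu$, therefore,

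$$m(t):=\mu(P_{t,\Phi})\quad\text{is the same for all uniform phases }\Phi. \tag{B.2}$$

By (1.2), $m(0)=0$ and $m(t)>0$ for $t>0$.

For $b<1$, let $\mathcal A_b$ be the set of Lipschitz uniform phases. For $b\ge1$, let it be the set of $C^\infty$ uniform phases with $\partial_1\Phi>0$. The following lemma is the main step. Since $\mu$ need not be continuous, the perturbed phase has to be exactly uniform.

**Lemma B.1.** *Let $b>0$ and $\Phi_0\in\mathcal A_b$. There are $A,c,\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$, there is a random phase $\Psi\in\mathcal A_b$ with*
$$\|\Psi-\Phi_0\|_b\le A,\qquad\|\Psi-\Phi_0\|_\infty\le A\sqrt\delta,$$
*and*
$$\mathrm{TV}\big(\mathbb E\,P^n_{t,\Psi},\,P^n_{(1-\delta)t,\Phi_0}\big)\le\tfrac14\qquad\text{for all }t\in[0,\tfrac12]\text{ and }n\le c\,\delta^{-1/\gamma(b)} .$$

*Proof.* All constants depend only on $\Phi_0$, $b$ and $d$. For densities $p,p'\ge1/2$, Pinsker's inequality gives
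$$\mathrm{TV}(P^n,P'^n)^2\le n\chi^2(P,P')\le2n\|p-p'\|_2^2 . \tag{B.3}$$
If $b\ge d/4$, then $\gamma(b)=1/2$, and (B.3) shows that $\Psi=\Phi_0$ suffices. From now on let $b<d/4$ and let $\delta$ be small.

*Step 1: a random perturbation.* For $b\ge1$, let $W(s)=\sin2\pi s$. For $b<1$, let $W$ be the $1$-periodic triangle wave with slopes $\pm1$ and range $[-1/4,1/4]$. In both cases $W(s+1/2)=-W(s)$. Choose $a\asymp\sqrt\delta$ such that
$$\int_0^1\cos(2\pi aW(s))\,ds=1-\delta .$$
Put $N=\lfloor\kappa a^{-1/b}\rfloor$, where the constant $\kappa\in(0,1]$ is fixed in Step 4. Then $aN^b\le1$, and we may assume $N\ge3$.

Let $\psi$ be a $C^\infty$ function that equals $1$ on $[0,1]^d$ and is supported in $(-1,2)^d$. Fix an integer $M\ge2\cdot3^d\|\partial_1\psi\|_\infty$. Let $Z_j$, $j\in\{0,\dots,N-1\}^d$, be independent and uniform on $[0,1]$, and extend them $N$-periodically to $j\in\mathbb Z^d$. Define

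$$\theta(u)=MNu_1+\sum_{j\in\mathbb Z^d}Z_j\psi(Nu-j),\qquad w=aW(\theta),\qquad\Phi=\Phi_0+w .$$

Then $\Phi$ is a phase, $|w|\le a$, and $MN/2\le\partial_1\theta\le2MN$. Changing one $Z_j$ changes $w$ only on a subset of the cube of volume at most $3^dN^{-d}$.

At each $u$, the variable $Z_{\lfloor Nu\rfloor}$ enters $\theta(u)$ with coefficient exactly $1$. Hence $\theta(u)\bmod1$ is uniform for every $u$. The law of $w(u)$ is thus symmetric and does not depend on $u$, and
$$\mathbb E\,p_{t,\Phi}=p_{(1-\delta)t,\Phi_0}=:p_0 . \tag{B.4}$$

*Step 2: the perturbation cannot be detected.* Let $\Phi'$ be an independent copy of $\Phi$ and put
$$\Sigma=\int\frac{(p_{t,\Phi}-p_0)(p_{t,\Phi'}-p_0)}{p_0}\ \ge-1 .$$
By (B.4), $\mathbb E\Sigma=0$. Since $|p_{t,\Phi}-p_0|\le Aa$, changing one of the $2N^d$ underlying variables changes $\Sigma$ by at most $Aa^2N^{-d}$.

A centred function $\Sigma$ of independent variables with differences bounded by $c_j$ satisfies $\mathbb Ee^{s\Sigma}\le\exp(s^2\sum_jc_j^2/8)$ (McDiarmid, 1989). Therefore
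$$1+\chi^2\big(\mathbb EP^n_{t,\Phi},P^n_{(1-\delta)t,\Phi_0}\big)=\mathbb E(1+\Sigma)^n\le\mathbb Ee^{n\Sigma}\le\exp(An^2a^4N^{-d}).$$
We have $a^2N^{-d/2}\asymp\delta^{1+d/(4b)}=\delta^{1/\gamma(b)}$. For small $c$ and $n\le c\delta^{-1/\gamma(b)}$, it follows that
$$\mathrm{TV}\big(\mathbb EP^n_{t,\Phi},P^n_{(1-\delta)t,\Phi_0}\big)\le1/8 . \tag{B.5}$$

*Step 3: restoring uniformity.* Let $\sigma$ be the image of Lebesgue measure on the cube under $\Phi\bmod1$, extended periodically to $\mathbb R$. Define
$$F(y)=y+\int_{[0,1]^d}\big(\lfloor y-\Phi(u)\rfloor-\lfloor y-\Phi_0(u)\rfloor\big)\,du .$$
Since $\Phi_0$ is uniform,
$$\int\big(\lfloor y'-\Phi_0(u)\rfloor-\lfloor y-\Phi_0(u)\rfloor\big)\,du=y'-y\qquad\text{for all }y,y'. \tag{B.6}$$
Hence $F(y')-F(y)=\sigma((y,y'])$ for $y<y'$, and $F(y)-y$ is $1$-periodic.

The integrand in the definition of $F$ is bounded by $1$, and it vanishes unless $\Phi_0(u)$ is within distance $a$ of $y+\mathbb Z$. Thus $|F(y)-y|\le2a$. The law of $w(u)$ is centred and does not depend on $u$, so Fubini's theorem and (B.6) give $\mathbb EF(y)=y$. Each $Z_j$ affects $F(y)$ by at most $AN^{-d}$. The Efron–Stein inequality therefore yields
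$$\mathbb E\,(F(y)-y)^2\le AN^{-d}. \tag{B.7}$$

Put $\Psi=F\circ\Phi$. Then $\|\Psi-\Phi_0\|_\infty\le3a$. In Step 4 we show that, for every realization,
$$\sigma\text{ has a density bounded by }A. \tag{B.8}$$
Then $F$ is continuous, and $\Psi$ is a uniform phase by the probability integral transform. By (B.7) and (B.8),
$$\mathbb E\|\Psi-\Phi\|_2^2=\mathbb E\int_0^1(F(y)-y)^2\,\sigma(dy)\le AN^{-d}.$$
For $n\le c\delta^{-1/\gamma(b)}$, inequality (B.3) and convexity now give
$$\mathrm{TV}\big(\mathbb EP^n_{t,\Psi},\mathbb EP^n_{t,\Phi}\big)^2\le AnN^{-d}\le A\delta^{d/(4b)-1}.$$
Since $b<d/4$, this is at most $1/64$ for small $\delta$. Together with (B.5), this is the asserted bound in total variation.

*Step 4: regularity.* It remains to prove (B.8), $\Psi\in\mathcal A_b$ and $\|\Psi-\Phi_0\|_b\le A$.

*The case $b<1$.* Take $\kappa=1$. As $aN\to\infty$ for $\delta\to0$, we may assume $\sqrt d\,\mathrm{Lip}(\Phi_0)\le aN/4$. Divide the cube into cells of side $1/N$. On each cell, $\Phi_0$ oscillates by at most $a$ and $\Phi$ by at most $3a$.

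A segment in a cell parallel to the first axis splits into at most $4M+2$ pieces on which $\Phi$ is monotone with $|\partial_1\Phi|\ge aN/4$. Let $I$ be an interval of length $|I|\le a$. It follows that $\{\Phi\in I+\mathbb Z\}$ occupies at most a fraction $A|I|/a$ of each cell. The cells meeting this set are contained in $\{\mathrm{dist}(\Phi_0,I+\mathbb Z)\le2a\}$, which has volume at most $5a$. Hence $\sigma(I)\le A|I|$, which is (B.8).

Thus $F$ is $A$-Lipschitz and $\Psi\in\mathcal A_b$. The function $r=\Psi-\Phi_0$ satisfies $|r|\le3a$ and $\mathrm{Lip}(r)\le AaN$. Therefore
$$|r(u)-r(u')|\le Aa\min\{1,N|u-u'|\}\le AaN^b|u-u'|^b\le A|u-u'|^b .$$

*The case $b\ge1$.* Here $aN\le\kappa$ and $|\partial_1w|\le4\pi M\kappa$. Choose $\kappa$ so small that $\Phi_s=\Phi_0+sw$ satisfies $\partial_1\Phi_s\ge\frac12\min\partial_1\Phi_0$ for $s\in[0,1]$. On each line parallel to the first axis, $\Phi\bmod1$ is then a diffeomorphism of the circle with derivative in $[1/A,A]$. So $\sigma$ has a density with values in $[1/A,A]$, which proves (B.8).

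Write $u=(u_1,u')$ and define $\zeta_s(y,u')$ by $\Phi_s(\zeta_s,u')=y$. Then $\lfloor y-\Phi_s(u)\rfloor=\lfloor\zeta_s-u_1\rfloor$, whose integral over $u_1\in[0,1]$ is $\zeta_s-1$. Differentiation in $s$ gives
$$F(y)-y=\int(\zeta_1-\zeta_0)\,du'=-\int\!\!\int_0^1\frac{w}{\partial_1\Phi_s}\big(\zeta_s(y,u'),u'\big)\,ds\,du' , \tag{B.9}$$
where the integral over $u'$ is absent if $d=1$. In particular, $F$ is $C^\infty$ with $F'>0$, so $\Psi\in\mathcal A_b$.

Now rescale by $N$. In this paragraph, "bounded" means bounded uniformly in $\delta$, $s$ and the $Z_j$, by a constant that may depend on the order of the derivative. The function $w(z/N)/a$ and all its derivatives are bounded. Since $aN\le\kappa$, all derivatives of positive order of $N\Phi_s(z/N)$ are bounded, and its derivative in $z_1$ is bounded away from $0$. By implicit differentiation, all derivatives of positive order of $N\zeta_s(y/N,z'/N)$ are bounded. By (B.9) and the chain rule, $(F-\mathrm{id})(y/N)/a$ and all its derivatives are bounded. The same then holds for $r(z/N)/a$, where
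$$r=\Psi-\Phi_0=w+(F-\mathrm{id})\circ\Phi .$$

Thus $\|\partial^\alpha r\|_\infty\le AaN^{|\alpha|}$ for $|\alpha|\le\lceil b\rceil$. Interpolating as in the first case gives $\|r\|_b\le AaN^b\le A$. $\square$

**Proof of Theorem 3.1.** (a) Apply Lemma B.1 with $b=\beta$ and $\Phi_0(u)=u_1$. The norms $\|\cos2\pi\Psi\|_\beta$ are bounded uniformly in $\delta$. By (B.1), there is $t_0\in(0,1/2]$ such that $P_{t,\Psi}$ and $P_{t,\Phi_0}$ belong to $\mathcal H_0(\beta,L)$ for all $t\le t_0$.

Let $\mathcal R_n$ denote the minimax risk. By (B.2), $\mu$ equals $m(t)$ on every component of the mixture $\mathbb EP^n_{t,\Psi}$. Le Cam's two-point bound therefore gives
$$\mathcal R_n\ge\tfrac38\,|m(t)-m((1-\delta)t)|\qquad\text{if }t\le t_0,\ \delta\le\delta_0,\ n\le c\delta^{-1/\gamma(\beta)} . \tag{B.10}$$

If $m$ is constant on $(0,t_0]$, compare $P_{t,\Phi_0}$ with $\Pi$ and let $t\to0$. This gives $\mathcal R_n\ge m(t_0)/2>0$ for all $n$.

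Otherwise, fix $0<t_2<t_1\le t_0$ with $m(t_1)\ne m(t_2)$. Let $k=\lceil An^{\gamma(\beta)}\rceil$ and define $\delta$ by $(1-\delta)^k=t_2/t_1$. Then $\delta\le\log(t_1/t_2)/k$, so the conditions of (B.10) hold if $A$ is large enough. Summing (B.10) over $t=(1-\delta)^jt_1$, $0\le j<k$, gives
$$k\,\mathcal R_n\ge\tfrac38|m(t_1)-m(t_2)|,$$
which proves (a).

(b) Suppose that $T_n-\mu(C)=O_{\mathbb P}(n^{-\gamma'})$ for every $C\in\mathcal H_0(\beta,L)$. Choose $b>\beta$ and $\gamma''$ with $\gamma(b)<\gamma''<\gamma'$, taking $b<1$ if $\beta<1$. Then $\mathcal A_b=\mathcal A_\beta$.

Let $\mathcal K$ be the $\|\cdot\|_\beta$-closure of $\mathcal A^\circ=\{\Phi\in\mathcal A_b:\|\Phi-u_1\|_\beta<1\}$. It is a complete metric space consisting of uniform phases. Sets that are bounded for $\|\cdot\|_b$ are relatively compact for $\|\cdot\|_\beta$. This has two consequences. First, $\mathcal K$ is separable. Second, in Lemma B.1, $\|\Psi-\Phi_0\|_\beta\to0$ as $\delta\to0$, uniformly over all realizations.

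Fix a countable base of $\mathcal K$ consisting of balls with centres in $\mathcal A^\circ$. Choose $t_0\in(0,1/2]$ such that $P_{t,\Phi}\in\mathcal H_0(\beta,L)$ for $t\le t_0$ and $\Phi\in\mathcal K$. For fixed $t\in(0,t_0]$, the sets
$$\mathcal K_{t,j}=\big\{\Phi\in\mathcal K:\ P^n_{t,\Phi}\big(|T_n-m(t)|\le n^{-\gamma''}\big)\ge\tfrac34\text{ for all }n\ge j\big\}$$
are closed and increase to $\mathcal K$. By Baire's theorem, one of them contains a ball $B$ of the base. Hence $(0,t_0]$ is the union of the countably many sets
$$E_{B,j}=\{t\in[1/j,t_0]:B\subset\mathcal K_{t,j}\}.$$

Fix $j$ and a ball $B$ with centre $\Phi_0$. Let $t$ and $t'=(1-\delta)t$ belong to $E_{B,j}$. Take $\Psi$ from Lemma B.1 and $n=\lfloor c\delta^{-1/\gamma(b)}\rfloor$. If $\delta$ is below a threshold depending only on $B$ and $j$, then $\Psi\in B$ and $n\ge j$.

Under $P^n_{t',\Phi_0}$, the event $|T_n-m(t)|\le n^{-\gamma''}$ then has probability at least $1/2$, and the event $|T_n-m(t')|\le n^{-\gamma''}$ has probability at least $3/4$. The two events intersect, so
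$$|m(t)-m(t')|\le2n^{-\gamma''}\le A_{B,j}\,|t-t'|^{\gamma''/\gamma(b)} .$$
The exponent exceeds $1$. Covering $[0,1]$ by $k$ intervals of length $1/k$ and letting $k\to\infty$ shows that $m(E_{B,j})$ is a Lebesgue null set. Thus $m((0,t_0])$ is a null set.

On the other hand, $P_{t,u_1}=(1-t/t_0)\Pi+(t/t_0)P_{t_0,u_1}$, so $m$ is continuous on $[0,t_0]$. Its range contains the nondegenerate interval $[0,m(t_0)]$, a contradiction.

(c) Put $f_s=K(\cdot,s)-s$, so that $\xi(C)=6\int_0^1\|f_s\|_2^2\,ds$. Let $\Lambda$ be the orthogonal projection onto piecewise polynomials of degree at most $\ell$ on the grid of side $1/N$, and let $\Lambda(u,u')$ be its kernel. Let $T_n$ be the $U$-statistic with kernel
$$6\,\Lambda(u,u')\int_0^1(\mathbf 1\{v\le s\}-s)(\mathbf 1\{v'\le s\}-s)\,ds .$$

Its mean is $6\int\|\Lambda f_s\|_2^2\,ds$. By Taylor's formula, the absolute bias is $6\int\|f_s-\Lambda f_s\|_2^2\,ds\le AN^{-2\beta}$. The conditional expectation of the kernel given one observation is $6\int\Lambda f_s(U)(\mathbf 1\{V\le s\}-s)\,ds$, whose second moment is at most $36$. The second moment of the kernel is at most $36\,\mathrm{rank}(\Lambda)\le AN^d$.

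Hoeffding's variance formula gives $\mathrm{Var}(T_n)\le A(n^{-1}+N^dn^{-2})$. The choice $N=\lceil n^{2/(4\beta+d)}\rceil$ proves (c). $\square$

**Proof of Theorem 3.3.** Since $\nu_0=0$, $\nu_k\uparrow\nu$ and $1=\lambda_0\le\lambda_k\le(1-\varepsilon)^{-1}$, we have
$$(1-\varepsilon)G\le1-\nu\le G\le1 .$$
Together with $|\omega(G)-G|\le\varepsilon$ and $0\le S\le1$, this gives (1.1) and $|\nu^\varepsilon-\nu|\le3\varepsilon$. Moreover, $\nu^\varepsilon=1$ exactly if $G=0$, that is, if $\nu=1$. Also $\nu^\varepsilon=0$ exactly if $G=1$ and $S=0$, that is, if $\nu=0$. This proves (1.2) and (1.3).

Next, for two distribution functions $P,P'$ on $(0,1]^{d+1}$,
$$|\nu_k(P)-\nu_k(P')|\le A\,2^{kd}\,\|P-P'\|_\infty . \tag{B.11}$$
To see this, let $m_B=P(U\in B)$ and $K_B(v)=P(V\le v\mid U\in B)$ for a dyadic cube $B$, with $K_B=0$ if $m_B=0$. Then $\nu_k(P)=3\int\sum_{B,\tilde B}m_Bm_{\tilde B}|K_B-K_{\tilde B}|^p\,dv$. Hence the left side of (B.11) is at most
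$$A\sup_v\sum_B\big(m_B|K_B-K'_B|+|m_B-m'_B|\big)\le A\sup_v\sum_B\big(|m_BK_B-m_B'K'_B|+|m_B-m'_B|\big).$$
Each term on the right is a difference of the probabilities of a box, and (B.11) follows.

Put $\Delta_n=\|C_n-C\|_\infty$. By (B.11), $|S(C_n)-S(C)|\le A\Delta_n$ and
$$\lambda_k|\nu_k(C_n)-\nu_k(C)|\le A2^{kd}\Delta_n\le4^{kd}n^{-1/2}+A\sqrt n\,\Delta_n^2 .$$
Write $G=G(C)$, and define the deterministic sequence
$$G_n=\inf_{k\ge0}\big\{\lambda_k(1-\nu_k(C))+2\cdot4^{kd}n^{-1/2}\big\},$$
which decreases to $G$. Then $G-A\sqrt n\Delta_n^2\le\hat G_n\le G_n+A\sqrt n\Delta_n^2$. Since $\omega$ is nondecreasing and Lipschitz,
$$|\hat\nu^\varepsilon_n-\nu^\varepsilon(C)|\le\omega(G_n)-\omega(G)+A\big(\Delta_n+\sqrt n\,\Delta_n^2\big).$$
By (A.1), the last term tends to $0$ almost surely, and its expectation is $O(n^{-1/2})$ uniformly in $C$. This proves strong consistency. It remains to show that $\omega(G_n)-\omega(G)\le An^{-1/2}$ on $\mathcal H(\beta,L)$.

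Let $\beta'=\min\{\beta,1\}$. On this class, $K(\cdot,v)$ oscillates by at most $A2^{-k\beta'}$ on each dyadic cube, so $0\le\nu-\nu_k\le A2^{-k\beta'}$. For $x\in(G,2]$, let $k$ be the first index with $\lambda_k(1-\nu_k)\le x$. If $k\ge1$, then
$$A2^{-k\beta'}\ge\nu_k-\nu_{k-1}>x\Big(\frac1{\lambda_{k-1}}-\frac1{\lambda_k}\Big)=\frac{\varepsilon x}{k(k+1)} .$$
Thus $x\le A2^{-k\beta'/2}$, that is, $4^{kd}\le Ax^{-r}$ with $r=4d/\beta'$. The last bound also holds if $k=0$. We obtain
$$G_n\le x+Ax^{-r}n^{-1/2},$$
and by continuity this extends to $x=G$ if $G>0$.

Take $x=\max\{G,n^{-1/(4r)}\}\le1$. All derivatives of $\omega$ vanish at $0$, so $\omega'(y)\le Ay^r$ and $\omega(y)\le Ay^{2r}$ on $[0,1]$. Since $\omega''$ is bounded, Taylor's formula gives
$$\omega(G_n)\le\omega(x)+A\,\omega'(x)\,x^{-r}n^{-1/2}+Ax^{-2r}n^{-1}\le\omega(x)+An^{-1/2}.$$
Finally, $\omega(x)\le\omega(G)+\omega(n^{-1/(4r)})\le\omega(G)+An^{-1/2}$. $\square$
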